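\documentclass[preprint,10pt]{elsarticle}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,bm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\br}{\bm{r}}
\newcommand{\bg}{\bm{g}}
\newcommand{\ff}{\bm{f}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\ub}{\bar{\bm{u}}}
\newcommand{\ut}{\tilde{\bm{u}}}
\newcommand{\vt}{\tilde{\bm{v}}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
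\newcommand{\sq}[1]{\left\langle #1\right\rangle}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}

\begin{document}

\begin{frontmatter}
\title{On entropy conservative discontinuous Galerkin methods with arbitrary quadrature and a linear number of flux evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flux differencing yields entropy conservative discontinuous Galerkin methods for all sufficiently accurate quadrature rules, using one two-point flux for each pair of quadrature points \cite{chan2018}. In this work, we obtain the same entropy identity from a smooth volume term which couples each quadrature point to a single reference point. The element, the approximation space and the volume quadrature are arbitrary. The surface quadrature need only sum the normals to zero, and this condition is necessary. At degree $N$ in $d$ dimensions, the method uses $O(N^d)$ evaluations of fluxes and their directional derivatives, which is optimal. We prove that flux differencing of the accuracy in \cite{chan2018} needs at least $\binom{N+d}{d+1}$ two-point fluxes. We also remove the hypothesis that the projected entropy variables are admissible, and obtain an entropy stable scheme whose solutions remain admissible for all time. Finally, we prove $O(h^{N+1/2})$ error estimates for smooth solutions, both for the new method and for that of \cite{chan2018}. They need no a priori bound if $2N+1>d$, or in any dimension after adding a penalty on steep gradients.
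\end{abstract}
\end{frontmatter}

\section{Introduction}

High order discontinuous Galerkin (DG) methods for nonlinear conservation laws lose the entropy balance of the continuous problem when integrals are replaced by quadrature. The usual remedy is flux differencing, which combines the two-point fluxes of Tadmor \cite{tadmor1987} with diagonal norm summation by parts (SBP) operators \cite{fisher2013,carpenter2014,chen2017}. Chan \cite[Theorems 2--4]{chan2018} extended this construction to general bases by means of decoupled SBP operators and a projection of the entropy variables. His schemes are locally conservative and entropy conservative on affine meshes, provided that the volume and surface quadratures have degrees $2N-1$ and $2N$, and that the solution and its projected entropy variables remain admissible. Later work treated curved elements with discrete metric identities \cite{chanwilcox2019} and lowered the required degrees of exactness \cite{chan2019skew}.

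Flux differencing is expensive. A standard DG method evaluates $O(N^d)$ fluxes per element, whereas the scheme of \cite{chan2018} evaluates $O(N^{2d})$. Tensor product structure reduces this to $O(N^{d+1})$, both on cubes \cite{carpenter2014,chan2019gauss} and on simplices \cite{montoya2024}; see \cite{doehring2026} for a recent discussion. A cheaper alternative is to compute the entropy residual of a standard scheme and cancel it with a correction or an artificial viscosity \cite{abgrall2018,chan2025}. This works for general quadratures, but it divides the residual by a quantity which vanishes at every constant state, and in practice the quotient is regularized \cite{park2026}.

Two further questions concern the entropy projection. The first is admissibility. Positivity can be enforced for nodal schemes \cite{lin2023}, but Park and Chan \cite[Section 4.2.2]{park2026} note that it is unclear how to keep projected entropy variables admissible without losing local conservation. The second is accuracy, which was left open in \cite{chan2018}. Following \cite{worku2026}, Ranocha \cite{ranocha2026} proved the rate $h^N$ for collocated entropy conservative schemes when $N>d/2$. Chen, Liu and Shu \cite{chen2026} proved the same rate for nodal schemes with interface dissipation when $N>1+d/2$. Neither analysis covers the entropy projection, or reaches the rate $h^{N+1/2}$ of standard DG methods \cite{johnson1986,zhang2006}.

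This work proves the entropy identity of \cite{chan2018} under a necessary and sufficient condition on the quadrature, for a scheme whose number of flux evaluations is linear in the number of quadrature points (Theorem~\ref{thm:main}). The new volume term is smooth in the solution, linear in the flux, and contains no quotient. It uses one directional derivative of the two-point flux per point and coordinate. We show that the exponent $d+1$ cannot be improved using flux values at fixed points alone (Theorem~\ref{thm:lower} and Corollary~\ref{cor:lower}). We also answer both questions about the entropy projection at the semi-discrete level, for the new volume term and for that of \cite{chan2018}.

The paper is organized as follows. Sections~\ref{sec:entropy} and \ref{sec:ops} review entropy variables and flux differencing. Section~\ref{sec:single} constructs the method on one element. Section~\ref{sec:multi} treats multiple elements, admissibility and global existence. Sections~\ref{sec:cost} and \ref{sec:acc} address computational cost and accuracy.

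\section{Entropy variables and entropy conservative fluxes}
\label{sec:entropy}

We consider a system of $m$ conservation laws in $d$ dimensions,
\begin{equation}
\partial_t\bu+\sum_{i=1}^d\partial_i\ff_i=0,
\label{eq:pde}
\end{equation}
with smooth fluxes and with states in an open convex set $\cG\subset\R^m$. For the Euler equations, $\cG$ consists of the states with positive density and pressure. We assume that there is a smooth entropy $U$ with positive definite Hessian. The entropy variables $\bv(\bu)=U'(\bu)$ then satisfy
\begin{equation}
(\ba-\bb)\cdot(\bv(\ba)-\bv(\bb))>0,\qquad \ba\neq\bb .
\label{eq:mono}
\end{equation}
On compact subsets of $\cG$, this quantity is comparable to both $|\ba-\bb|^2$ and $|\bv(\ba)-\bv(\bb)|^2$. The map $\bv$ is a diffeomorphism onto an open set $\cV$, which need not be convex, and we denote its inverse by $\bu(\bv)$. All fluxes will be written as functions of the entropy variables. The entropy potentials $\psi_i$ satisfy $\psi_i'(\bv)=\ff_i(\bv)$.

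\begin{definition}[Tadmor \cite{tadmor1987}]
An entropy conservative flux consists of smooth symmetric functions $\ff_{i,S}:\cV\times\cV\to\R^m$ such that $\ff_{i,S}(\ba,\ba)=\ff_i(\ba)$ and
\begin{equation}
(\ba-\bb)\cdot\ff_{i,S}(\ba,\bb)=\psi_i(\ba)-\psi_i(\bb),\qquad i=1,\ldots,d.
\label{eq:tadmor}
\end{equation}
\end{definition}

We fix any such flux. An example for the Euler equations is the flux of Chandrashekar \cite{chandra2013} used in \cite{chan2018}.

\section{Quadrature-based operators and volume forms}
\label{sec:ops}

\subsection{Assumptions and notation}

Let $D\subset\R^d$ be an element, and let $V$ be a finite dimensional space of $C^1$ functions on $\overline D$ which contains the constants. We write $P^N$ for the polynomials of total degree at most $N$. Volume and surface quadrature rules define
\[
(a,b)=\sum_{j=1}^{N_q}\omega_j\,a(x_j)b(x_j),\qquad
\sq{a,b}=\sum_{j=1}^{N_q^f}\omega^f_j\,a(x^f_j)b(x^f_j),
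\]
where the product of two vectors is the dot product. Each surface point carries a normal $(n_1,\ldots,n_d)$. A subscript $n$ denotes contraction with it, as in $\psi_n=\sum_i n_i\psi_i$.

The mass matrix of $(\cdot,\cdot)$ on $V$ is always assumed invertible. The projection $\Pi$ onto $V$ is then defined by $(\Pi a,w)=(a,w)$ for all $w\in V$. Our only other requirement is the following.

\begin{assumption}
\label{ass:closed}
The surface rule satisfies $\sq{n_i,1}=0$ for $i=1,\ldots,d$.
\end{assumption}

On a polytope, this holds as soon as each face rule integrates constants. On a curved element it can be arranged face by face: add a constant vector to the discrete normals so that the rule reproduces the integral of the normal over that face. The discrete normals need not have unit length.

\subsection{Entropy conservative volume forms}

We study schemes for $\bu_h(t)\in V^m$ of the form
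\begin{equation}
(\partial_t\bu_h,\bw)=A(\bv_h;\bw)-\sq{\ff^*,\bw}\quad\text{for all }\bw\in V^m,\qquad \bv_h=\Pi\bv(\bu_h),
\label{eq:scheme}
\end{equation}
where $\ff^*$ is a normal numerical flux. The volume form $A(\bz;\bw)$ is linear in $\bw$. It is defined for those $\bz\in V^m$ whose values at all quadrature points lie in $\cV$.

\begin{definition}
\label{def:form}
A volume form is entropy conservative if $A(\bz;\bc)=0$ for all constants $\bc$, and $A(\bz;\bz)=\sq{\psi_n(\bz),1}$.
\end{definition}

Since $\partial_t\bu_h\in V^m$, we have $(\partial_t\bu_h,\bv_h)=(\partial_t\bu_h,\bv(\bu_h))=\ddt(U(\bu_h),1)$. For an entropy conservative form, testing \eqref{eq:scheme} with constants and with $\bv_h$ therefore gives
\begin{equation}
\ddt(\bu_h,1)=-\sq{\ff^*,1},\qquad
\ddt(U(\bu_h),1)=\sq{\psi_n(\bv_h)-\bv_h\cdot\ff^*,1}.
\label{eq:identities}
\end{equation}

\subsection{Flux differencing with decoupled SBP operators}

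Number the volume and surface points consecutively. The scheme of \cite{chan2018} is \eqref{eq:scheme} with
\begin{equation}
A^{\rm FD}(\bz;\bw)=-\sum_{i=1}^d\sum_{j,l}S^i_{jl}\,\bw(x_j)\cdot\ff_{i,S}(\bz(x_j),\bz(x_l)),
\label{eq:FD}
\end{equation}
where $S^i=\bm Q^i_N-(\bm Q^i_N)^T$ in the notation of that paper. As a bilinear form on nodal values,
\[
S^i(a,b)=(a,\partial_i\Pi b)-(\partial_i\Pi a,b)+\sq{n_i\Pi a,b}-\sq{n_ia,\Pi b}.
\]
Suppose that $\partial_iV\subset V$ and that the quadrature rules satisfy integration by parts on $V\times V$. This is the case for $V=P^N$ with rules of degrees $2N-1$ and $2N$. Integrating the second term by parts yields
\begin{equation}
S^i(a,b)=2(a,\partial_ib)-\sq{n_ia,b}\qquad\text{for arbitrary $a$ and for $b\in V$}.
\label{eq:S}
\end{equation}
Skew-symmetry of $S^i$ gives $A^{\rm FD}(\bz;\bc)=0$. Together with \eqref{eq:tadmor} and \eqref{eq:S}, it also gives
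\[
A^{\rm FD}(\bz;\bz)=-\sum_iS^i(\psi_i(\bz),1)=\sq{\psi_n(\bz),1}.
\]
The resulting identities \eqref{eq:identities} are the main theorem of \cite{chan2018}.

\section{An entropy conservative method on a single element}
\label{sec:single}

\subsection{Splitting the flux about one point}

Choose a volume quadrature point $x_0$, which we call the anchor, and write $\bw_0=\bw(x_0)$. Given $\bz$, we define
\[
\bg_i(x)=\ff_{i,S}(\bz(x),\bz_0),\qquad
\partial_i\bg_i(x)=\frac{\mathrm d}{\mathrm ds}\ff_{i,S}\bigl(\bz(x)+s\,\partial_i\bz(x),\bz_0\bigr)\Big|_{s=0}.
\]
Here $\partial_i\bg_i$ is the exact derivative, evaluated pointwise by the chain rule. The anchored volume form is
\begin{equation}
A^0(\bz;\bw)=\sum_{i=1}^d\Bigl[\bigl(\ff_i(\bz)-\bg_i,\partial_i\bw\bigr)-\bigl(\partial_i\bg_i,\bw-\bw_0\bigr)\Bigr]+\sq{\bg_n,\bw-\bw_0}.
\label{eq:anchored}
\end{equation}
By the product rule, it can also be written as
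\begin{equation}
A^0(\bz;\bw)=\sum_{i=1}^d\Bigl[(\ff_i(\bz),\partial_i\bw)-E_i\bigl((\bw-\bw_0)\cdot\bg_i\bigr)\Bigr],\qquad
E_i(\phi)=(\partial_i\phi,1)-\sq{n_i\phi,1}.
\label{eq:defect}
\end{equation}
Thus $A^0$ differs from the standard DG volume term by a quadrature error in the divergence theorem.

The splitting $\ff=(\ff-\bg)+\bg$ descends from the skew-selfadjoint form of Tadmor \cite{tadmor1984} and the canonical splitting of Olsson and Oliger \cite{olsson1994}, in which $\bg=\int_0^1\ff(s\bz)\,\mathrm ds$. Discretizations of that splitting are in general not conservative. We take the reference state from the element itself and shift the test function accordingly. This restores conservation and allows any entropy conservative flux.

\subsection{Conservation of entropy and local conservation}

\begin{theorem}
\label{thm:main}
Let the element, the space $V$ and the quadrature rules be arbitrary, with an invertible mass matrix.
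\begin{enumerate}
\item Under Assumption~\ref{ass:closed}, the form $A^0$ is entropy conservative. Hence the scheme \eqref{eq:scheme} with $A=A^0$ satisfies \eqref{eq:identities}. It also preserves constant states if $\ff^*$ is consistent.
\item Conversely, suppose that the functions $\ff_1,\ldots,\ff_d$ are linearly independent. If some semi-discrete scheme satisfies \eqref{eq:identities} at every constant state, then Assumption~\ref{ass:closed} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Every term of \eqref{eq:anchored} vanishes when $\bw$ is constant. Next, \eqref{eq:tadmor} gives
\begin{equation}
(\bz(x)-\bz_0)\cdot\bg_i(x)=\psi_i(\bz(x))-\psi_i(\bz_0)
\label{eq:pointwise}
\end{equation}
near each quadrature point, because $\cV$ is open. Differentiating in the $i$th coordinate yields
\[
\bigl(\ff_i(\bz)-\bg_i\bigr)\cdot\partial_i\bz-\partial_i\bg_i\cdot(\bz-\bz_0)=0.
\]
For $\bw=\bz$, the volume terms in \eqref{eq:anchored} therefore cancel at each quadrature point separately. By \eqref{eq:pointwise} and Assumption~\ref{ass:closed}, the surface term equals
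\[
\sq{\psi_n(\bz),1}-\sum_i\psi_i(\bz_0)\sq{n_i,1}=\sq{\psi_n(\bz),1}.
\]
If $\bz=\bc$ is constant, then $\bg_i=\ff_i(\bc)$ and $A^0(\bc;\bw)=\sq{\ff_n(\bc),\bw-\bw_0}=\sq{\ff_n(\bc),\bw}$. This cancels a consistent numerical flux.

For the converse, consider an instant at which $\bu_h=\bu(\bc)$ is constant in space. Then $\bv_h=\bc$ and $\ddt(U(\bu_h),1)=\bc\cdot\ddt(\bu_h,1)$. The two identities \eqref{eq:identities} give $\sum_i\psi_i(\bc)\sq{n_i,1}=0$ for all $\bc\in\cV$. Differentiating in $\bc$ gives $\sum_i\ff_i(\bc)\sq{n_i,1}=0$, so each $\sq{n_i,1}$ vanishes.
\end{proof}

The proof uses no polynomial exactness, SBP property, or sign condition on the weights. On a curved element, no metric identity is needed at the volume points. \ref{app:burgers} shows that $A^0$ and $A^{\rm FD}$ coincide for Burgers' equation under the quadrature hypotheses of \cite{chan2018}.

\section{Entropy stable methods on multiple elements}
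\label{sec:multi}

From now on, the quadrature weights are positive. In this section, $A$ is any entropy conservative volume form which is smooth in $\bz$, such as $A^0$ or $A^{\rm FD}$.

\subsection{Interface fluxes}

We consider a finite periodic mesh. Each surface point of an element is paired with a surface point of a neighbor, with the same weight and the opposite normal. The elements may be curved or nonconforming, and their spaces may differ. A superscript $+$ denotes the neighboring value, and $\jump{a}=a^+-a$. Given surface values $\vt$ of the entropy variables, we put $\ut=\bu(\vt)$ and use the flux of \cite{chan2018},
\begin{equation}
\ff^*=\ff_{n,S}(\vt,\vt^+)-\frac{\lambda}{2}\jump{\ut}.
\label{eq:flux}
\end{equation}
Here $\lambda\ge0$ is a locally Lipschitz function of the two states and the normal, with the same value on both sides. In the scheme \eqref{eq:scheme}, $\vt=\bv_h$.

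By \eqref{eq:tadmor}, the two values of $\psi_n(\vt)-\vt\cdot\ff^*$ at a pair of surface points add up to
\begin{equation}
-\frac\lambda2\jump{\ut}\cdot\jump{\vt}\le0.
\label{eq:pair}
\end{equation}
Hence the total entropy is conserved if $\lambda=0$, and is nonincreasing in general.

\subsection{An admissible entropy projection}

We call $\bu_h$ admissible if its values at the volume points lie in $\cG$. Even then, $\bv_h$ may leave $\cV$, in which case \eqref{eq:scheme} is undefined. We will scale $\bv_h$ towards a mean state, in the manner of Zhang and Shu \cite{zhang2010}. The entropy identity is kept by applying the same linear map to the test function.

Let $\mathcal L$ be the set of affine functions which are positive on $\cG$, and let $\ell'$ be the linear part of $\ell\in\mathcal L$. For $\ba\in\cG$, define the seminorm
\[
|\br|_{\ba}=\sup_{\ell\in\mathcal L}\frac{|\ell'\br|}{\ell(\ba)}=\inf\{s>0:\ \ba\pm\br/s\in\cG\}.
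\]
Since $|\ell'|\le\ell(\ba)/\operatorname{dist}(\ba,\partial\cG)$, it is finite and locally Lipschitz in $(\ba,\br)$. Fix a positive Lipschitz function $\varrho$ on $\cV$ such that
\begin{equation}
|\bb-\bc|\le\varrho(\bc)\quad\Longrightarrow\quad \bb\in\cV\ \text{ and }\ |\bu(\bb)-\bu(\bc)|_{\bu(\bc)}<\tfrac12 .
\label{eq:radius}
\end{equation}
The pairs $(\bb,\bc)$ which satisfy the conclusion form an open set containing the diagonal. One may take for $\varrho(\bc)$ half the distance from $(\bc,\bc)$ to the complement of this set, truncated at $1$.

On each element, write $\bar\bw=(\bw,1)/(1,1)$, and let $\ub\in\cG$ be the mean of an admissible $\bu_h$. We define
\[
\Delta=(\bv_h,\bu_h-\ub)=\bigl(\bv(\bu_h)-\bv(\ub),\bu_h-\ub\bigr),\qquad
\theta=\min\Bigl\{1,\ \frac{\varrho(\bv(\ub))}{\max_x|\bv_h(x)-\bv(\ub)|}\Bigr\},
\]
where $x$ runs over all quadrature points. By \eqref{eq:mono}, $\Delta>0$ unless $\bu_h$ is constant. We let $\Theta$ be the identity if $\theta=1$, and otherwise set
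\[
\Theta\bw=\theta\bw+(1-\theta)\Bigl[\bar\bw+\frac{(\bw,\bu_h-\ub)}{\Delta}\bigl(\bv(\ub)-\bar\bv_h\bigr)\Bigr].
\]
We have $\theta=1$ in a neighborhood of the constant states, so $\Theta$ is locally Lipschitz in $\bu_h$. For a damping coefficient $\sigma\ge0$, the limited scheme is
\begin{equation}
(\partial_t\bu_h,\bw)=A(\vt;\Theta\bw)-\sq{\ff^*,\Theta\bw}-\sigma(\bu_h-\ub,\bw),\qquad \vt=\Theta\bv_h .
\label{eq:limited}
\end{equation}
Damping terms of this type are used in \cite{liu2024} to control oscillations.

\begin{theorem}
\label{thm:limited}
The scheme \eqref{eq:limited} is defined at every admissible state, and satisfies
\[
\ddt(\bu_h,1)=-\sq{\ff^*,1},\qquad
\ddt(U(\bu_h),1)=\sq{\psi_n(\vt)-\vt\cdot\ff^*,1}-\sigma\Delta .
\]
The total entropy is nonincreasing, and it is conserved if $\lambda=\sigma=0$.
\end{theorem}

\begin{proof}
The bracket in the definition of $\Theta$ equals $\bc$ for a constant $\bw=\bc$, and equals $\bv(\ub)$ for $\bw=\bv_h$. Therefore $\Theta\bc=\bc$ and $\vt=\bv(\ub)+\theta(\bv_h-\bv(\ub))$. By \eqref{eq:radius}, at all quadrature points
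\begin{equation}
\vt\in\cV,\qquad \tfrac12\ell(\ub)\le\ell(\ut)\le\tfrac32\ell(\ub)\quad\text{for all }\ell\in\mathcal L.
\label{eq:comparable}
\end{equation}
The identities follow from Definition~\ref{def:form} on testing with $\bc$ and $\bv_h$. The last claim follows from \eqref{eq:pair}.
\end{proof}

\subsection{Admissibility for all time}

It remains to keep $\bu_h$ itself admissible. Write \eqref{eq:limited} as $\partial_t\bu_h=\br-\sigma(\bu_h-\ub)$. With maxima taken over the volume points of the element, we choose
\begin{equation}
\lambda\ge2\,\bigl|\ff_{n,S}(\vt,\vt^+)\bigr|_{(\ut+\ut^+)/2},\qquad
\sigma=3R\,\Bigl(4\max_j|\bu_h(x_j)-\ub|_{\ub}-1\Bigr)_+,\qquad
R=\max_j|\br(x_j)|_{\ub}.
\label{eq:choice}
\end{equation}

\begin{theorem}
\label{thm:global}
For all admissible initial data, the scheme \eqref{eq:flux}, \eqref{eq:limited}, \eqref{eq:choice} has a unique solution on $[0,\infty)$. Its values at the volume points remain in a compact subset of $\cG$, which may depend on the mesh and the data but not on time.
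\end{theorem}

\begin{proof}
The right hand side is locally Lipschitz on the open set of admissible states, so it suffices to find the compact set. The mean $\bu_\Omega\in\cG$ over the whole mesh is constant in time. Fix $\ell\in\mathcal L$ with $\ell(\bu_\Omega)=1$. All constants below are independent of $\ell$ and $t$. Since $\ell(\bb)\le(1+|\bb-\ba|_{\ba})\ell(\ba)$, the initial values of $\ell(\bu_h(x_j))$ lie between two positive constants.

We first compare point values with element means. Let $q=\ell(\bu_h(x_j))/\ell(\ub)$. Whenever $q\le1/2$, we have $\sigma\ge3R$, and hence
\[
\frac{\mathrm dq}{\mathrm dt}=\frac{\ell'\br(x_j)-q\,\ell'\bar\br}{\ell(\ub)}+\sigma(1-q)\ge-\frac32R+\frac32R=0.
\]
Thus $q(t)\ge\min\{q(0),1/2\}$.

We next bound the element means from below. By \eqref{eq:choice} and \eqref{eq:comparable},
\begin{equation}
-\ell'\ff^*\ge\frac\lambda2\bigl(\ell(\ut^+)-\ell(\ut)\bigr)-\frac\lambda4\bigl(\ell(\ut^+)+\ell(\ut)\bigr)\ge\frac\lambda8\bigl(\ell(\ub^+)-9\ell(\ub)\bigr).
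\label{eq:inflow}
\end{equation}
For a set $\mathcal S$ of elements, let $M_{\mathcal S}=\sum_{D\in\mathcal S}(\ell(\ub),1)_D$. We show by downward induction on $k\geq1$ that $M_{\mathcal S}\ge\delta_k>0$ whenever $|\mathcal S|=k$. For the whole mesh, $M_{\mathcal S}$ is constant.

Assume the claim for $k+1$. Suppose that $|\mathcal S|=k$ and that $M_{\mathcal S}\le\epsilon\delta_{k+1}$ at some time. Then $(\ell(\ub),1)_D$ is at most $\epsilon\delta_{k+1}$ for $D\in\mathcal S$, and at least $(1-\epsilon)\delta_{k+1}$ for $D\notin\mathcal S$. If $\epsilon$ is small, depending only on the mesh, the right side of \eqref{eq:inflow} is nonnegative at every interface between $\mathcal S$ and its complement. The other fluxes cancel, so $\ddt M_{\mathcal S}\ge0$ at that time. Hence $M_{\mathcal S}(t)\ge\min\{M_{\mathcal S}(0),\epsilon\delta_{k+1}\}$, which completes the induction.

The case $k=1$ and the bound on $q$ give $\ell(\bu_h(x_j))\ge\delta>0$. Every point of $\partial\cG$ is a zero of some normalized $\ell$, so the values cannot accumulate at $\partial\cG$. Finally, the nonnegative convex function $U(\ba)-U(\bu_\Omega)-\bv(\bu_\Omega)\cdot(\ba-\bu_\Omega)$ has a strict minimum at $\bu_\Omega$, and so grows at least linearly in $\ba$. Its quadrature sum at $\ba=\bu_h$ is nonincreasing by Theorem~\ref{thm:limited}. The values are therefore bounded.
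\end{proof}

For the Euler equations, this gives positive lower bounds for density and pressure. Such bounds are a hypothesis in \cite{chan2018}.

\section{On computational cost}
\label{sec:cost}

For each coordinate, \eqref{eq:FD} evaluates the two-point flux at up to $\binom{N_q}{2}+N_qN_q^f$ pairs of points. The form \eqref{eq:anchored} needs $N_q+N_q^f$ two-point fluxes, $N_q$ physical fluxes and $N_q$ directional derivatives. By forward mode differentiation, a directional derivative costs a bounded multiple of one flux evaluation. The remaining work consists of a fixed number of interpolations, differentiations, their transposes, and mass matrix solves. The map $\Theta$ needs no further fluxes.

Gauss rules on cubes and collapsed Gauss rules on simplices reach degree $2N$ with $N_q=(N+1)^d$, so the anchored scheme uses $O(N^d)$ evaluations. This order is optimal even for linear advection. Indeed, the functionals $w\mapsto\int_Dz\,\partial_1w$ on $P^N$, for $z\in P^N$, span a space of dimension $\dim P^{N-1}$. Any assembly of them from evaluated quantities with fixed coefficients needs at least that many evaluations.

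We now show that no choice of points or SBP operator brings flux differencing down to this order. In this section, $D$ is a bounded open set.

\begin{theorem}
\label{thm:lower}
Let $x_j\in\R^d$ be finitely many points, and let $S$ be a skew-symmetric matrix such that
\begin{equation}
\sum_{j,l}S_{jl}\,p(x_j)q(x_l)=\int_D(p\,\partial_1q-q\,\partial_1p)
\label{eq:exact}
\end{equation}
for all polynomials with $\deg p+\deg q\le2N$. Then $S_{jl}\neq0$ for at least $\binom{N+d}{d+1}$ unordered pairs of distinct points $\{x_j,x_l\}$.
\end{theorem}

\begin{proof}
For two points $x,x'$, put $s=(x+x')/2$ and $\tau=|x'-x|^2$. By linearity, \eqref{eq:exact} gives
\[
\sum_{j,l}S_{jl}\,G(x_j,x_l)=\int_D\bigl(\partial_{x_1'}G-\partial_{x_1}G\bigr)(x,x)\,\mathrm dx
\]
for every polynomial $G(x,x')$ of total degree at most $2N$. Let $P(s,\tau)$ have degree at most $2N-1$, where $\tau$ is counted with degree two. Taking $G=(x'-x)_1P(s,\tau)$ yields
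\begin{equation}
\sum_{j,l}S_{jl}\,(x_l-x_j)_1\,P(s_{jl},\tau_{jl})=2\int_DP(x,0)\,\mathrm dx.
\label{eq:P}
\end{equation}

For $\nu\in\mathbb Z$, let $k_\nu=\min\{N-2\nu,\,N-1+2\nu\}$. As $\nu$ runs through $0,1,-1,2,-2,\ldots$, these numbers run through $N-1,N-2,N-3,\ldots$. Consider the functions
\[
\Phi(s,\tau)=\sum_{\nu:\ k_\nu\ge0}\tau^\nu p_\nu(s),\qquad p_\nu\in P^{k_\nu}.
\]
They are defined at every unordered pair of distinct points, and they form a space of dimension $\sum_{k=0}^{N-1}\binom{k+d}{d}=\binom{N+d}{d+1}$.

If fewer pairs than this have $S_{jl}\ne0$, then some nonzero $\Phi$ vanishes at all of them. Let $\mu$ be the smallest index with $p_\mu\neq0$, and set
\[
P=\tau^{-\mu}p_\mu\Phi=\sum_{\nu\ge\mu}\tau^{\nu-\mu}p_\mu p_\nu .
\]
Each term is a polynomial of degree at most $2(\nu-\mu)+(N-1+2\mu)+(N-2\nu)=2N-1$. The left side of \eqref{eq:P} vanishes, while the right side is $2\int_Dp_\mu^2>0$. This is a contradiction.
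\end{proof}

The operators of \cite{chan2018} satisfy \eqref{eq:exact} by \eqref{eq:S}, since one of $p,q$ has degree at most $N$. For $d=1$, the bound $N(N+1)/2$ is attained by the collocated SBP operator on $N+1$ Gauss--Lobatto points. Its tensor product with Gauss rules in the other coordinates has $N(N+1)^d/2$ pairs, so the exponent $d+1$ is sharp in every dimension.

The same exponent applies to any fixed linear combination of one-point and two-point flux values.

\begin{corollary}
\label{cor:lower}
Let $V=P^N$ with $N\ge2$, and let
\[
A(z;w)=\sum_{e}c_e(w)\,f_S\bigl(z(x_e),z(x_e')\bigr),
\]
where the points and the linear functionals $c_e$ are fixed, and $x_e=x_e'$ is allowed. Suppose that $A$ is entropy conservative for every scalar law $\partial_tu+\partial_1f(u)=0$ with $U=u^2/2$. Suppose also that $A(z;w)=\int_Dz\,\partial_1w$ when $f(u)=u$. Then the sum has at least $\binom{\lfloor N/2\rfloor+d}{d+1}$ terms.
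\end{corollary}

\begin{proof}
Merge the terms with the same unordered pair of points. Here $f_S$ is the divided difference of $\psi$. A generic $z$ takes distinct values at the distinct points involved, and $\psi$ and $\psi'$ can be prescribed freely at these values. Comparing coefficients of $\psi'$ in $A(z;z)=\sq{n_1\psi(z),1}$ shows that $c_e=0$ if $x_e=x_e'$. Comparing coefficients of $\psi(z(x))$ shows that, for each $x$,
\[
\sum_{x'\neq x}\frac{c_{\{x,x'\}}(z)}{z(x)-z(x')}
\]
is independent of $z$. The denominators are pairwise nonproportional linear forms in $z$, because $P^2$ interpolates at any three points. Each numerator must therefore vanish where its denominator does. Thus $c_{\{x,x'\}}(w)=S_{xx'}(w(x')-w(x))$ for a skew-symmetric matrix $S$.

For $f(u)=u$, this gives $A(p;q)-A(q;p)=\sum_{x,x'}S_{xx'}p(x)q(x')$. Hence \eqref{eq:exact} holds for $p,q\in P^N$, and Theorem~\ref{thm:lower} applies with $\lfloor N/2\rfloor$ in place of $N$.
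\end{proof}

\section{On accuracy}
\label{sec:acc}

Entropy conservation needs no exactness of the quadrature, but the error estimates do. We use the following setting, which includes the two-dimensional discretizations of \cite{chan2018} and Gauss collocation on affine meshes.

\begin{assumption}
\label{ass:acc}
The meshes of the periodic domain $\Omega$ are conforming, affine and shape regular, and $N\ge1$ is fixed. The volume and face rules are images of fixed rules with positive weights, and the normals are exact. One of the following holds:
\begin{enumerate}
\item the elements are simplices, $V=P^N$, and both rules are exact for degree $2N$;
\item the elements are parallelepipeds, $V$ is the mapped tensor product space of degree $N$, and both rules are tensor product Gauss rules with at least $N+1$ points per direction.
\end{enumerate}
\end{assumption}

In both cases $P^N\subset V$ and $\partial_iV\subset V$. Both rules are exact on $V\cdot V$, and the volume rule is exact on $P^{N+1}\cdot\partial_iV$.

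Let $h_D$ be the diameter of $D$, and let $h$ and $h_{\min}$ be the largest and smallest diameters. We write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $|\cdot|_D$ for the $L^\infty(D)$ norm, and $(\cdot,\cdot)_\Omega$ for the sum of the volume quadratures. We also set $|\bw|_J^2=\sum_\Gamma\|\jump{\bw}\|^2_{L^2(\Gamma)}$, where $\Gamma$ runs over the faces. For discrete $\bw$, quadrature computes $\|\bw\|$ and $|\bw|_J$ exactly, and $\sum_Dh_D^d|\bw|_D^2\le C\|\bw\|^2$.

Let $\bu^e$ be a smooth solution of \eqref{eq:pde} on $\Omega\times[0,T]$ with values in $\cG$, and put
\[
\bv^e=\bv(\bu^e),\qquad \by=\Pi\bu^e,\qquad \bz=\Pi\bv(\by).
\]
Fix a compact set $\cC\subset\cV$ whose interior contains the range of $\bv^e$. Throughout, $h$ is sufficiently small and constants are independent of $h$. For $A=A^0$ or $A=A^{\rm FD}$, we define the global form
\[
a(\bm\phi;\bw)=\sum_D\Bigl[A(\bm\phi;\bw)-\sq{\ff_{n,S}(\bm\phi,\bm\phi^+),\bw}\Bigr].
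\]
By Definition~\ref{def:form} and \eqref{eq:tadmor}, it satisfies $a(\bm\phi;\bm\phi)=0$.

\subsection{Consistency and stability}

The entropy projection is known to be accurate to order $N+1$ \cite{chanwilcox2019}. We need the following refinement.

\begin{lemma}
\label{lem:proj}
On each element, $\bz=\Pi\bv^e+O(h_D^{N+2})$. Moreover, $\partial^\gamma(\bz-\bv^e)=O(h_D^{N+1-|\gamma|})$ for $|\gamma|\le N+1$, and the derivatives of $\bz$ of order $N+2$ are bounded.
\end{lemma}

\begin{proof}
The projection is uniformly bounded in the maximum norm and reproduces $P^N$. Hence
\[
\bv(\by)-\bv^e=U''(\bu^e(x_0))(\Pi\bu^e-\bu^e)+O(h_D^{N+2}).
\]
Applying $\Pi$ removes the first term on the right, which proves the first claim. The second follows from an inverse inequality, applied to the difference between $\bz$ and the degree $N$ Taylor polynomial of $\bv^e$.

For the last claim, note that $\Pi$ maps $P^{N+1}$ into itself. On a cube this holds because the only monomials of degree $N+1$ outside $V$ are powers of one coordinate, whose projections depend on that coordinate alone. Thus $\bz$ differs from a polynomial of degree $N+1$ by an element of $V^m$ of size $O(h_D^{N+2})$, and an inverse inequality applies again.
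\end{proof}

\begin{lemma}
\label{lem:cons}
For every discrete $\bw$,
\[
\bigl|a(\bz;\bw)-(\partial_t\bu^e,\bw)_\Omega\bigr|\le Ch^{N+1}\|\bw\|+Ch^{N+1/2}|\bw|_J .
\]
\end{lemma}

\begin{proof}
Fix an element and place the origin at $x_0$. We write $\approx$ for equality up to $O(h_D^{N+1+d}|\bw|_D)$. Such errors add up to at most $Ch^{N+1}\|\bw\|$. Let $e(\phi)=\sq{\phi,1}-\int_{\partial D}\phi$ be the surface quadrature error.

\emph{Step 1: the volume forms.} Fix a coordinate $i$ and one component $F(x,x')$ of $\ff_{i,S}(\bz(x),\bz(x'))$. Let $w$ be the same component of $\bw$. The corresponding part $A_F$ of $A(\bz;\bw)$ is linear in $F$, as is $(F(x,x),\partial_iw)$. Both are bounded by
\[
Ch_D^{d-1}|w|_D\bigl(\sup|F|+h_D\sup|\nabla F|\bigr).
\]
By Lemma~\ref{lem:proj}, up to $\approx$ we may replace $F$ by its Taylor polynomial of degree $N+1$ at $(0,0)$, which is again symmetric. For this polynomial we claim that
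\begin{equation}
A_F=(F(x,x),\partial_iw)+e(n_iw\rho),
\label{eq:rho}
\end{equation}
where $\rho\in P^{N+1}$ is obtained from $F$ by a fixed linear map.

For $A^0$, we use \eqref{eq:defect} with $g=F(\cdot,0)$. The volume rule is exact for $\partial_i((w-w_0)g)$, so $-E_i((w-w_0)g)=e(n_i(w-w_0)g)$. Also $e(n_ig)=0$, since $N+1\le2N$. This is \eqref{eq:rho} with $\rho=F(\cdot,0)$.

For $A^{\rm FD}$, a monomial $p(x)q(x')$ of $F$ contributes $-S^i(wp,q)$. If $\deg q\le N$, we apply \eqref{eq:S} directly. Otherwise $p$ is constant, and we apply \eqref{eq:S} to $S^i(q,wp)$. The volume rule is exact in both cases, and integration by parts gives
\[
-S^i(wp,q)=\int_D\bigl(pq\,\partial_iw+w(q\,\partial_ip-p\,\partial_iq)\bigr)\pm e(n_iwpq),
\]
with the minus sign in the second case. The terms $q\,\partial_ip-p\,\partial_iq$ add up to zero by symmetry of $F$. This is \eqref{eq:rho} with $\rho=\sum\pm pq$.

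\emph{Step 2: the exact flux.} Lemma~\ref{lem:proj} gives
\[
\ff_i(\bz)-\ff_i(\bv^e)=\ff_i'(\bv^e(x_0))(\Pi\bv^e-\bv^e)+O(h_D^{N+2}).
\]
The first term on the right is orthogonal to $\partial_i\bw\in V^m$, so $(\ff_i(\bz),\partial_i\bw)\approx(\ff_i(\bv^e),\partial_i\bw)$. If $\bm p_i$ is the degree $N+1$ Taylor polynomial of $\ff_i(\bv^e)$, exactness of the volume rule gives
\[
(\ff_i(\bv^e),\partial_i\bw)+(\partial_i\ff_i(\bv^e),\bw)\approx\sq{n_i\ff_i(\bv^e),\bw}-e(n_i\bw\cdot\bm p_i).
\]
Collect the polynomials from Step 1 into vectors $\bm\rho_i$, and put $\bm\pi_i=\bm\rho_i-\bm p_i$. Using \eqref{eq:pde}, we obtain
\begin{equation}
A(\bz;\bw)-\sq{\ff_{n,S}(\bz,\bz^+),\bw}-(\partial_t\bu^e,\bw)\approx\sq{\ff_n(\bv^e)-\ff_{n,S}(\bz,\bz^+),\bw}+e(\bw\cdot\bm\pi_n).
\label{eq:local}
\end{equation}

\emph{Step 3: summation over elements.} The function $\ff_n(\bv^e)-\ff_{n,S}(\bz,\bz^+)$ is $O(h_D^{N+1})$ and has opposite signs on the two sides of a face $\Gamma$. Its two contributions on $\Gamma$ are together bounded by
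\begin{equation}
Ch_D^{N+1+(d-1)/2}\|\jump{\bw}\|_{L^2(\Gamma)}.
\label{eq:facebound}
\end{equation}

The last term of \eqref{eq:local} vanishes on parallelepipeds. On simplices, the quadrature error $e_\Gamma$ on $\Gamma$ vanishes on $P^{2N}$. We may therefore replace $\bm\pi_i$ by its homogeneous part of degree $N+1$ about a point of $\Gamma$. The coefficients of this part are fixed smooth functions of the derivatives at $x_0$ of $\bz$ up to order $N$, and of $\bv^e$ up to order $N+1$. By Lemma~\ref{lem:proj}, they are bounded and differ by $O(h_D)$ between neighbors. Thus $\bm\pi_i=O(h_D^{N+1})$ and $\jump{\bm\pi_i}=O(h_D^{N+2})$ on $\Gamma$. The two contributions on $\Gamma$ add up to
\[
-\sum_in_i\,e_\Gamma\bigl(\jump{\bw}\cdot\bm\pi_i^++\bw\cdot\jump{\bm\pi_i}\bigr).
\]
The first part obeys \eqref{eq:facebound}, and the second is $\approx0$. By the Cauchy--Schwarz inequality, the terms \eqref{eq:facebound} add up to at most $Ch^{N+1/2}|\bw|_J$.
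\end{proof}

\begin{lemma}
\label{lem:stab}
Let $\bv_h$ be a discrete function with values in $\cC$ at all quadrature points, and let $\bxi=\bv_h-\bz$. Then
\[
|a(\bv_h;\bxi)-a(\bz;\bxi)|\le C\|\bxi\|^2 .
\]
\end{lemma}

\begin{proof}
Put $b(\bm\phi)=a(\bm\phi;\bz)$. The identity $a(\bm\phi;\bm\phi)=0$ gives $b(\bz)=0$ and $a(\bv_h;\bxi)=-b(\bv_h)$. Its derivative at $\bz$ gives $a(\bz;\bxi)=-b'(\bz)\bxi$. We must therefore bound the Taylor remainder $b(\bv_h)-b(\bz)-b'(\bz)\bxi$.

Since $A$ vanishes on constant test functions,
\[
b(\bm\phi)=\sum_DA(\bm\phi;\bz-\bz_0)+\sum_\Gamma\sq{\ff_{n,S}(\bm\phi,\bm\phi^+),\jump{\bz}}_\Gamma .
\]
Both $\bz-\bz_0$ and $\jump{\bz}$ are $O(h_D)$. Each element and face thus contributes a bounded number of terms, each a coefficient of size $O(h_D^d)$ times a fixed smooth function of point values of $\bm\phi$ and $h_D\nabla\bm\phi$. For $\bm\phi=\bz$ and $\bm\phi=\bv_h$, these arguments lie in a fixed compact subset of the domain of that function, by an inverse inequality. The first order Taylor remainder between two points of such a set is quadratically bounded, whether or not the set is convex. The remainders add up to at most $C\sum_Dh_D^d|\bxi|_D^2\le C\|\bxi\|^2$.
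\end{proof}

\subsection{An error estimate}

We now use the relative entropy method of Dafermos and DiPerna \cite{dafermos1979,diperna1979}, which is applied to collocated schemes in \cite{ranocha2026}.

\begin{theorem}
\label{thm:error}
Let Assumption~\ref{ass:acc} hold, and let $\bu_h$ solve \eqref{eq:scheme} and \eqref{eq:flux} with $A=A^0$ or $A=A^{\rm FD}$, with $\lambda>0$, and with $\bu_h(0)=\Pi\bu^e(0)$. Let $T_h\le T$ be the largest time up to which $\bv(\bu_h)$ at the volume points and $\bv_h$ at all quadrature points remain in $\cC$. There are constants $c,C>0$ such that, for small $h$,
\[
\max_{0\le t\le T_h}\|\bu^e-\bu_h\|\le Ch^{N+1/2},\qquad
T_h\ge T_h^*=\min\Bigl\{T,\ c\,\frac{h_{\min}^d}{h^{2N+1}}\Bigr\}.
\]
In particular, $T_h=T$ for small $h$ on quasi-uniform meshes if $2N+1>d$. On $[0,T_h^*]$, the function $\bu_h$ also solves the limited scheme \eqref{eq:limited} with the same $\lambda$ and with $\sigma$ as in \eqref{eq:choice}.
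\end{theorem}

\begin{proof}
Let $\bxi=\bv_h-\bz=\Pi(\bv(\bu_h)-\bv(\by))$ and
\[
H=\bigl(U(\bu_h)-U(\by)-\bv(\by)\cdot(\bu_h-\by),1\bigr)_\Omega .
\]
The convex hull of $\bu(\cC)$ is compact in $\cG$. On $[0,T_h]$, the quantity $H$ is therefore comparable to $\|\bu_h-\by\|^2$, and $\|\bxi\|^2\le CH$. Since $\partial_t\bu_h$ and $\partial_t\by=\Pi\partial_t\bu^e$ are discrete functions,
\[
H'=(\partial_t\bu_h-\partial_t\bu^e,\bxi)_\Omega+\bigl(\bv(\bu_h)-\bv(\by)-U''(\by)(\bu_h-\by),\partial_t\by\bigr)_\Omega .
\]
The last term is at most $CH$. The scheme gives
\[
(\partial_t\bu_h,\bxi)_\Omega=a(\bv_h;\bxi)-\sum_\Gamma\sq{\tfrac\lambda2\jump{\ut},\jump{\bxi}}_\Gamma .
\]
On $\cC$, the coefficient $\lambda$ lies between positive constants. By \eqref{eq:mono} and Young's inequality,
\[
\tfrac\lambda2\jump{\ut}\cdot\jump{\bxi}\ge c_1|\jump{\bv_h}|^2-C|\jump{\bv_h}|\,|\jump{\bz}|\ge c_2|\jump{\bxi}|^2-C|\jump{\bz}|^2 .
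\]
Lemma~\ref{lem:proj} gives $|\bz|_J^2\le Ch^{2N+1}$. With Lemmas~\ref{lem:cons} and \ref{lem:stab}, we arrive at
\begin{equation}
H'\le CH+Ch^{2N+1}+Ch^{N+1/2}|\bxi|_J-c_2|\bxi|_J^2\le CH+Ch^{2N+1}.
\label{eq:gronwall}
\end{equation}
Since $H(0)=0$, Gronwall's inequality gives $\|\bu_h-\by\|^2\le Ct\,h^{2N+1}$. The error estimate follows because $\|\by-\bu^e\|\le Ch^{N+1}$.

An inverse inequality gives $|\bu_h-\by|_D^2\le Ct\,h^{2N+1}/h_{\min}^d$. Hence, for $t\le\min\{T_h,T_h^*\}$, both $\bv(\bu_h)$ and $\bv_h$ are within $C(\sqrt c+h^{N+1})$ of $\bv^e$. For small $c$ and $h$ they stay in the interior of $\cC$, so $T_h\ge T_h^*$ by continuation. The oscillation of $\bu_h$ on each element is then at most $C(\sqrt c+h)$. After decreasing $c$, this gives $\theta=1$ and $\sigma=0$.
\end{proof}

\subsection{Removing the restriction on the dimension}

For $d\le3$, the condition $2N+1>d$ excludes only linear elements in three dimensions. In that case Theorem~\ref{thm:error} still applies, on quasi-uniform meshes, up to a positive time independent of $h$. We can cover all $N$, $d$ and $T$ by penalizing steep gradients.

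Let the meshes be quasi-uniform, and choose a threshold $\kappa=\kappa(h)>0$ such that
\begin{equation}
\kappa\to0,\qquad h/\kappa\to0,\qquad \kappa^dh^{2N+1-d}\to0 .
\label{eq:kappa}
\end{equation}
One may always take $\kappa=h^{1-1/(2d)}$, and $\kappa=1/|\log h|$ suffices if $2N+1\ge d$. On faces and elements respectively, define
\[
\alpha=\bigl(\jump{\ub}\cdot\jump{\bar\bv_h}-\kappa|\jump{\ub}|\bigr)_+,\qquad
\beta=\Bigl(\frac{\Delta}{(1,1)}-\kappa\eta\Bigr)_+,\qquad
\eta=\max_j|\bu_h(x_j)-\ub| .
\]
We add to the right side of \eqref{eq:limited} the penalty
\begin{equation}
h^{-d-6}\Bigl[\sq{\alpha\jump{\ub},\bar\bw}-\beta\,(\bu_h-\ub,\bw)\Bigr],
\label{eq:penalty}
\end{equation}
and include its contribution in $\br$ when evaluating \eqref{eq:choice}. The penalty uses no information about the exact solution.

\begin{theorem}
\label{thm:alldim}
Let Assumption~\ref{ass:acc} hold on quasi-uniform meshes, with $A=A^0$ or $A=A^{\rm FD}$, and let $\lambda>0$ and $\sigma$ satisfy \eqref{eq:choice}. The penalized scheme is locally conservative and entropy stable, and Theorem~\ref{thm:global} holds for it. For all $N\ge1$ and $d\ge1$, its solution with $\bu_h(0)=\Pi\bu^e(0)$ satisfies
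\[
\max_{0\le t\le T}\|\bu^e-\bu_h\|\le Ch^{N+1/2}
\]
for small $h$.
\end{theorem}

\begin{proof}
For the element means, \eqref{eq:penalty} adds the conservative flux $-h^{-d-6}\alpha\jump{\ub}$. Its total contribution for $\bw=\bv_h$ is nonpositive, since $\alpha>0$ implies $\jump{\ub}\cdot\jump{\bar\bv_h}>0$. In \eqref{eq:inflow}, it adds a nonnegative multiple of $\ell(\ub^+)-\ell(\ub)$. The proof of Theorem~\ref{thm:global} therefore still applies.

Let $\mathcal R$ be the convex hull of the range of $\bu^e$, and let $\cC$ be a compact neighborhood of $\bv(\mathcal R)$ in $\cV$. Consider the penalized scheme with $\theta=1$ and $\sigma=0$, and define $T_h$ as before. We have $|\jump{\bar\bz}|\le Ch\le\kappa$ and $|\bz-\bar\bz|_D\le Ch\le\kappa$. Consequently,
\[
\alpha\jump{\ub}\cdot\jump{\bar\bxi}\ge\alpha^2,\qquad
\beta\,(\bu_h-\ub,\bxi)\ge\beta^2(1,1).
\]
Thus \eqref{eq:gronwall} holds with the additional term $c_3h^{-6}(\sum_\Gamma\alpha^2+\sum_D\beta^2)$ on the left, where $c_3>0$. The error estimate follows on $[0,T_h]$. Call a time good if all $\alpha$ and $\beta$ are at most $h^2$. Integration in time shows that the other times in $[0,T_h]$ have measure at most $Ch^2$. The time $t=0$ is good, since there $\alpha=\beta=0$.

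At a good time, \eqref{eq:mono} gives $\eta^2\le C(\kappa\eta+h^2)$, so $\eta\le C\kappa$. Then $\bar\bv_h=\bv(\ub)+O(\kappa)$, and the bound on $\alpha$ gives $|\jump{\ub}|\le C\kappa$ in the same way. Hence $\bu_h-\by$ varies by at most $C\kappa$ over two adjacent elements. Two points at distance $s$ are joined by a chain of at most $C(1+s/h)$ adjacent elements.

Fix $\epsilon>0$, and suppose that $|\bu_h-\by|\ge\epsilon$ somewhere at a good time. For small $h$, we then have $|\bu_h-\by|\ge\epsilon/2$ on a ball of radius $\epsilon h/(C\kappa)$. This gives $\epsilon^{d+2}(h/\kappa)^d\le Ch^{2N+1}$, which contradicts \eqref{eq:kappa} for small $h$. So $\max_D\eta$ and $\max_D\operatorname{dist}(\ub,\mathcal R)$ tend to zero with $h$, uniformly over good times.

On $[0,T_h]$, the unpenalized terms contribute at most $C/h$ to $|\partial_t\bu_h|$. The penalty cannot increase $\eta$, because its face term is constant on each element and its element term contracts towards the mean. Nor can it increase $\max_D\operatorname{dist}(\ub,\mathcal R)$, because it moves each mean towards neighboring means and the distance function is convex. Both maxima therefore grow at a rate of at most $C/h$. Every time follows a good time by at most $Ch^2$, so both tend to zero uniformly on $[0,T_h]$.

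For small $h$, it follows that $\bv(\bu_h)$ and $\bv_h$ stay in the interior of $\cC$, and so $T_h=T$. It also follows that the formulas for $\theta$ and $\sigma$ return $1$ and $0$ along this solution. By uniqueness, it is the solution of the full penalized scheme.
\end{proof}

\section{Conclusions}

The discrete entropy identity of \cite{chan2018} can be obtained without an SBP property and without coupling all pairs of quadrature points. Splitting the flux about one state per element gives this identity whenever the discrete normals sum to zero. The resulting method uses the optimal order $N^d$ of evaluations, whereas flux differencing needs order $N^{d+1}$. Scaling the test functions together with the projected entropy variables keeps the scheme defined at every admissible state, and suitable dissipation gives global existence and convergence at the rate $h^{N+1/2}$.

All results are semi-discrete, and we have not compared the methods numerically. The error estimates are proved on periodic affine meshes. The penalty \eqref{eq:penalty} is stiff when active and is meant as a theoretical device. Without it, convergence up to an arbitrary time $T$ for $2N+1\le d$ remains conditional on the solution staying in a compact set.

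\appendix
\section{The split form of Burgers' equation}
\label{app:burgers}

Let $d=1$, $f(u)=U(u)=u^2/2$ and $V=P^N$, with a volume rule of degree $2N-1$. Then $g=(z^2+zz_0+z_0^2)/6$. The functional $E_1$ vanishes on $P^{2N}$, so $E_1((w-w_0)g)=E_1(wz^2)/6$. By \eqref{eq:defect},
\[
A^0(z;w)=\tfrac13(z^2,\partial_1w)-\tfrac13(z\,\partial_1z,w)+\tfrac16\sq{n_1z^2,w}.
\]
This is the classical split formulation, and it does not depend on the anchor. On the other hand,
\[
A^{\rm FD}(z;w)=-\tfrac16\bigl[S^1(wz^2,1)+S^1(wz,z)-S^1(z^2,w)\bigr].
\]
Applying \eqref{eq:S} to each of the three terms gives the same expression.

\end{document}
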